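# Sharp bounds, uniqueness and non-uniqueness for the parabolic $p$-Laplace equation with infinite initial and boundary values

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $u_t-\Delta_pu=-b(x,t)f(u)$ with $u=\infty$ on the parabolic boundary. Wang, Pang and Chen constructed a minimal and a maximal solution and proved bounds that in general do not match. Under weaker hypotheses, we determine the size of every solution up to constant factors. We prove uniqueness for all $p>1$ under a one-sided condition on the time dependence of $b$, which is vacuous for $p=2$. For every $p\ne2$ we show that uniqueness can fail without such a condition.

## 1. Results

Let $\Omega\subset\mathbb R^N$, $N\ge2$, be a bounded domain, and let $1<p<\infty$ and $0<T<\infty$. Put $p'=p/(p-1)$, $d(x)=\operatorname{dist}(x,\partial\Omega)$ and $\mathcal Pu=u_t-\Delta_pu$. We consider
$$\mathcal Pu+b(x,t)f(u)=0\quad\text{in }\Omega_T=\Omega\times(0,T).\tag{1}$$
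A *solution* is a continuous $u\ge0$ with $\nabla u\in L^p_{\rm loc}$ that satisfies (1) in distributions. It is *large* if, for each $T'<T$, $u(x,t)\to\infty$ as $\min\{d(x),t\}\to0$ with $t\le T'$. We write $X\asymp Y$ if $X/Y$ lies between two positive constants.

We assume throughout:

- **(D)** There is $c>0$ such that, for all $y\in\partial\Omega$ and $R>0$,
$$\operatorname{cap}_p(\bar B(y,R)\setminus\Omega,B(y,2R))\ge c\operatorname{cap}_p(\bar B(y,R),B(y,2R)).$$
This holds for bounded Lipschitz domains, and for every bounded domain if $p>N$.
- **(F)** $f\in C[0,\infty)$ is nondecreasing and positive on $(0,\infty)$, with $f(0)=0$ and $\int_0^1ds/f(s)=\infty$. It is regularly varying at infinity with index $\rho>\max\{1,p-1\}$.
- **(B)** $b\in C(\Omega_T)$, and $b\asymp m(d(x))$ on $\Omega\times(0,T']$ for each $T'<T$. Here $m$ is positive and continuous on $(0,\max d]$, and regularly varying at $0$ with index $\beta>-p$.

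With $F(s)=\int_0^sf$, define
$$\Psi(s)=\int_s^\infty\frac{d\sigma}{f(\sigma)},\qquad \Phi(s)=\int_s^\infty\frac{d\sigma}{(p'F(\sigma))^{1/p}},\qquad K(r)=\int_0^rm^{1/p}.$$
Let $\xi=\Psi^{-1}$, so that $\xi'=-f(\xi)$ and $\xi(0)=\infty$. Let $\phi=\Phi^{-1}$, extended by zero beyond the range of $\Phi$. Set
$$U(x)=\phi(K(d(x))),\qquad H(x,t)=U(x)+\xi\big(t\,m(d(x))\big).$$

### Previous results

Bandle, Díaz and Díaz [1] studied the autonomous problem with diffusion of porous medium type. For $p=2$, $b\equiv1$ and convex $f$, Véron [9] reduced uniqueness to the stationary problem; he allows some $f$ and $\Omega$ not covered here. Du, Peng and Poláčik [6] treated the logistic equation with $p=2$, $f(u)=u^\rho$ and $b\asymp d^\beta$.

The best results I know for general $p$ are those of Wang, Pang and Chen [10]. They take $m=k^p$ with $k$ monotone and $C^1$. In addition to (F) and (B), they assume that $\Omega$ is smooth, $f\in C^1$, $f(s)/s^{p-1}$ is increasing, and
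$$(2-p)\beta<p(\rho-1).\tag{2}$$
This is their condition $\rho>p-1-(p-2)/\ell$.

Their main theorem, Theorem 1.1, gives a minimal and a maximal large solution $\underline u\le\overline u$ and an upper bound. Under a further condition (C) on $f$ it also gives a lower bound. For $f(u)=u^\rho$ and $m(r)=r^\beta$ the bounds are
$$c\Big(d^{-\frac{p+\beta}{\rho-p+1}}+t^{-\min\{\nu_1,\nu_2\}}\Big)\le\underline u\le\overline u\le C\Big(d^{-\frac{p+\beta}{\rho-p+1}}+t^{-\max\{\nu_1,\nu_2\}}\Big),$$
where $\nu_1=\frac1{\rho-1}$ and $\nu_2=\frac{p+\beta}{p(\rho-1)+(p-2)\beta}$. They match only if $\beta=0$.

Their Theorem 1.2(ii) gives the exact initial rate if $p>2N/(N+2)$ and $f(s)/s$ is increasing. Their uniqueness result, Theorem 1.3, follows [6] and requires $p=2$, $m\equiv1$ and $f$ convex. I know of no earlier uniqueness theorem for this problem with $p\ne2$, and of no example of non-uniqueness.

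### New results

**Theorem 1 (sharp bounds).** Equation (1) has a minimal large solution $\underline u$ and a maximal large solution $\overline u$. For each $T'<T$ there are $c,C>0$ such that
$$cH\le\underline u\le\overline u\le CH\quad\text{in }\Omega\times(0,T'].$$
If $x_0\in\Omega$ and $b(x,t)\to b_0$ as $(x,t)\to(x_0,0)$, then every large solution satisfies $u(x_0,t)/\xi(b_0t)\to1$ as $t\to0$.

Thus (2), (C), the monotonicity of $f(s)/s^{p-1}$, the smoothness of $\Omega$ and the restriction $p>2N/(N+2)$ are all removed. In the model case,
$$u\asymp d^{-\frac{p+\beta}{\rho-p+1}}+(t\,d^\beta)^{-\frac1{\rho-1}}.$$
If $(2-p)\beta>p(\rho-1)$, the second term dominates near $\partial\Omega$ at every time, so the lateral blow-up rate is not the elliptic one.

**Theorem 2 (uniqueness).** Suppose there is $\kappa\in[0,\rho-p+1)$ such that:

- **(U1)** $f(s)/s^{p-1+\kappa}$ is nondecreasing for large $s$;
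- **(U2)** for each $a\in[0,T)$ there is $\ell>0$ such that, for every $x\in\Omega$, the function $t\mapsto(t-a)^{-\kappa}b(x,t)^{p-2}$ is nonincreasing on $(a,a+\ell]$.

Then (1) has exactly one large solution.

**Corollary.** The large solution is unique in each of the following cases.

1. $p=2$ and $f(s)/s$ is nondecreasing for large $s$. In particular, for $p=2$ the hypotheses of [10, Theorem 1.1(i)] already imply uniqueness.
2. $f(s)/s^{p-1}$ is nondecreasing for large $s$, and $(p-2)b$ is nonincreasing in $t$. This includes every $b=b(x)$.
3. $f\in C^1$ with $sf'(s)/f(s)\to\rho$, and $b$ is $C^1$ in $t$ with $(p-2)b_t/b\le\lambda(t)$. Here $\lambda\in C(0,T)$ and $\limsup_{t\to0}t\lambda(t)<\rho-p+1$. This includes $|b_t|\le Cb$.

In cases 1 and 2 take $\kappa=0$. In case 3 take $\kappa$ close to $\rho-p+1$. No limit of $b/m(d)$ at $\partial\Omega$ and no convexity of $f$ is required.

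**Theorem 3 (non-uniqueness).** Let $p\ne2$, $\rho>\max\{1,p-1\}$ and $f(u)=u^\rho$, and let $\Omega$ satisfy (D). There is $b\in C^\infty(\mathbb R^N\times(0,\infty))$ with
$$0<c\le b\le C,\qquad |b_t|\le C/t,$$
for which $\underline u\ne\overline u$.

For smooth $\Omega$ this example satisfies all hypotheses of [10, Theorem 1.1]. So those hypotheses imply uniqueness **if and only if $p=2$**. The example also shows that the order $1/t$ in case 3 is critical.

I do not claim that the constant $\rho-p+1$ is optimal. I also do not settle the case where $p\neq2$ and $b/m(d)$ is merely continuous on $\bar\Omega\times[0,T)$. The assertion in [10, Theorem 1.1] that $\underline u$ is nonincreasing in $t$ is omitted, since for $b=e^{-t}$ it conflicts with [10, Theorem 1.2(i)].

## 2. Tools

### Known facts

Write $Q_r=B_r\times(-r,0]$.

**(P1) Comparison.** Let $w_1,w_2$ be continuous in a bounded cylinder, with gradients in $L^p_{\rm loc}$. Suppose $\mathcal Pw_1\le g_1$ and $\mathcal Pw_2\ge g_2$ weakly, where the $g_i$ are locally bounded and $g_1\le g_2$ a.e. on $\{w_1>w_2\}$. If $\limsup(w_1-w_2)\le0$ at the parabolic boundary, then $w_1\le w_2$. This follows by testing with $(w_1-w_2-\varepsilon)_+$. Such tests are justified by Steklov averaging.

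**(P2) Solvability.** Let $D\Subset\Omega$ be smooth, $0<\tau<T$ and $n>0$. Then (1) has a solution in $D\times(\tau,T)$ that takes the value $n$ continuously on the parabolic boundary. This is standard monotone operator theory together with boundary regularity [4, Chs. III–IV].

**(P3) Interior regularity** [4, Chs. III, IV, VIII], [8]. If $|w|+|\mathcal Pw|\le L$ in $Q_1$, then $\|w\|_{C^\alpha(Q_{1/2})}\le C$. If $p>2$, also $|\nabla w|\le C$ in $Q_{1/2}$. Here $\alpha,C>0$ depend only on $N,p,L$. A locally bounded sequence of solutions of (1) has a subsequence converging locally uniformly to a solution.

**(P4) Strong barrier** (Hara [7, Theorem 5.1], extending work of Ancona). Under (D) there are $\omega>0$ and $Z\in C(\Omega)\cap W^{1,p}_{\rm loc}(\Omega)$ such that
$$Z\asymp d^{\omega},\qquad-\Delta_pZ\ge cZ^{p-1}d^{-p}.$$
For $0<\theta<1$, the function $Z^\theta$ has the same properties with exponent $\theta\omega$: test with $Z^{(\theta-1)(p-1)}\varphi$. We may therefore assume $\omega(p-1)<p+\beta$.

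### Properties of $H$

Fix $q\in(\max\{1,p-1\},\rho)$ and put $\gamma=q-\max\{1,p-1\}$. Fix any $h_0>0$. Potter's bounds and Karamata's theorem [3, §1.5] give, for $h\ge h_0$ and $\lambda\ge1$,
$$c\lambda^q\le\frac{f(\lambda h)}{f(h)}\le C\lambda^{\rho+1},\qquad\Psi(h)\asymp\frac h{f(h)},\qquad\Phi(h)^p\asymp\frac{h^{p-1}}{f(h)}.\tag{3}$$
They also give $K(r)^p\asymp r^pm(r)$, and $m(r)\asymp m(r')$ when $r\asymp r'$.

Times below range over a bounded interval. Then $\inf H>0$, and $H\to\infty$ exactly when $\min\{d,t\}\to0$. Define
$$E_1(x,h)=\frac{h^{p-1}}{d^pm(d)f(h)}\asymp\Big(\frac{\Phi(h)}{K(d)}\Big)^p,\qquad E_2(x,t,h)=\frac h{t\,m(d)f(h)}\asymp\frac{\Psi(h)}{t\,m(d)},$$
and $E=E_1+E_2$. At $h=\max\{U,\xi(tm(d))\}\asymp H$, the larger of $\Phi(h)/K(d)$ and $\Psi(h)/(tm(d))$ equals $1$. Hence
$$E(x,t,H(x,t))\asymp1,\qquad c\lambda^{-\rho-1}\le\frac{E_i(\cdot,\lambda h)}{E_i(\cdot,h)}\le C\lambda^{-\gamma}.\tag{4}$$
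It follows that
$$H(x',t')\asymp H(x,t)\quad\text{if }d(x')\asymp d(x)\text{ and }t'\asymp t.\tag{5}$$
If $M\ge1$ and $s\le\max\{1,M^{p-2}\}t$, then (3) and (4) give $E(x,t,MH(x,s))\le CM^{-\gamma}$. By (4) again,
$$\frac{MH(x,s)}{H(x,t)}\to\infty\ \text{ as }M\to\infty,\ \text{ uniformly for }x\in\Omega,\ s,t\le T,\ s\le\max\{1,M^{p-2}\}t.\tag{6}$$

## 3. Proof of Theorem 1

**Lemma 1.** There is $C_0=C_0(N,p,f)$ with the following property. Let $B=B(x_0,R)\Subset\Omega$. Let $u\in C(\bar B\times(t_1,t_2])$ be a solution, and suppose $0<\eta<b_-\le b\le b_+$ in this cylinder. If $h\ge1$ and $C_0h^{p-1}\le\eta R^pf(h)$, then
$$u(x_0,t)\le\xi\big((b_--\eta)(t-t_1)\big)+h.$$
If moreover $u$ is continuous up to $t=t_1$ and $u(\cdot,t_1)\ge n>0$, then
$$u(x_0,t)\ge\xi\big(\Psi(n)+(b_++\eta)(t-t_1)\big)-h.$$

*Proof.* We use a barrier of Keller–Osserman type. Let $y=(x-x_0)/R$, $k=p/(q-p+1)$ and $\psi=h(1-|y|^{p'})^{-k}$. Then
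$$|\nabla\psi|^{p-2}\nabla\psi=(hkp'/R)^{p-1}\,y\,(1-|y|^{p'})^{-(k+1)(p-1)}.$$
Since $(k+1)(p-1)+1=kq$, (3) gives, for large $C_0$,
$$\Delta_p\psi\le Ch^{p-1}R^{-p}(\psi/h)^q\le\eta f(\psi).$$

The function $w=\xi((b_--\eta)(t-t_1-\varepsilon))+\psi$ satisfies
$$\mathcal Pw\ge-(b_--\eta)f(\xi)-\eta f(\psi)\ge-bf(w).$$
It is infinite on the parabolic boundary of $B\times(t_1+\varepsilon,t_2]$. Apply (P1) and let $\varepsilon\to0$ to get the upper bound.

The function $w=\xi(\Psi(n)+(b_++\eta)(t-t_1))-\psi$ satisfies $\mathcal Pw\le-(b_++\eta)f(\xi)+\eta f(\psi)$. Where $w>u$, both $\psi$ and $u$ are less than $\xi$, so $\mathcal Pw\le-bf(u)$ there. By (P1), $w\le u$. ∎

**Lemma 2.** For each $T'<T$ there is $\varepsilon\in(0,1)$ with the following property. Let $D\Subset\Omega$, and let $u\in C(\bar D\times[t_1,T'])$ be a solution with $u\ge n$ on the parabolic boundary. Then $u(x_0,t)\ge\varepsilon U(x_0)$ whenever $x_0\in D$ and $1\le\varepsilon U(x_0)\le n/2$.

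*Proof.* Put $d_0=d(x_0)$, $h=\varepsilon U(x_0)$ and $w=h(2-Z/Z(x_0))$. Then $w\le2h\le n$, and by (P4),
$$\mathcal Pw\le g:=-c\,h^{p-1}d^{-p}(d/d_0)^{\omega(p-1)}.$$
Where $w>0$ we have $d\le Cd_0$. Since $\omega(p-1)<p+\beta$, Potter's bound gives there
$$d^pm(d)\le C(d/d_0)^{\omega(p-1)}d_0^pm(d_0).$$
Also $E_1(x_0,U(x_0))\asymp1$. Hence on $\{w>0\}$, by (3) and (4),
$$g\le-cE_1(x_0,h)\,m(d)f(h)\le-c'\varepsilon^{-\gamma}\,b\,f(2h).$$
Fix $\varepsilon$ with $c'\varepsilon^{-\gamma}\ge1$. Then (P1) gives $u\ge w$, and $w(x_0)=h$. ∎

*Proof of Theorem 1.* Take smooth domains $\Omega_j\Subset\Omega_{j+1}$ exhausting $\Omega$, and any sequence $\tau_j\downarrow0$. Let $u_{n,j}$ be the solution in $\Omega_j\times(\tau_j,T)$ with boundary and initial value $n$.

By (P1), $u_{n,j}\le n$, and $u_{n,j}$ is nondecreasing in $n$ and nonincreasing in $j$. By Lemma 1 it is locally bounded, uniformly in $n$. So, by (P3),
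$$u_n=\lim_ju_{n,j},\qquad\underline u=\lim_nu_n,\qquad\overline u=\lim_j\lim_nu_{n,j}\tag{7}$$
are solutions in $\Omega_T$. By (P1), every solution is at most $\overline u$, and every large solution is at least $\underline u$.

Fix $T'<T$. At $x\in\Omega$ apply Lemma 1 with
$$R=d(x)/2,\qquad b_\pm=C^{\pm1}m(d(x)),\qquad \eta=b_-/2,\qquad h=\Lambda(1+U(x)).$$
This $h$ is admissible for a large constant $\Lambda$, because $E_1(x,h)\le C\Lambda^{-\gamma}$. Passing to the limits (7) gives
$$\xi(Ctm(d))-C(1+U)\le\underline u\le\overline u\le\xi(ctm(d))+C(1+U).$$
By (5), $\overline u\le CH$.

Lemma 2 gives $\varepsilon U\le\underline u+1$. With the left inequality above and (5), this yields $H\le C(\underline u+1)$. In particular $\underline u$ and $\overline u$ are large.

Choose $D\Subset\Omega$ and $t_1>0$ such that $\underline u\ge1$ in $\Omega\times(0,T']$ outside $D\times(t_1,T']$. In that cylinder, comparison with $\xi(\Psi(1)+Ct)$ gives $\underline u\ge c>0$. Hence $H\le C\underline u$.

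Finally suppose $b\to b_0$ at $(x_0,0)$. For small $\eta>0$, apply Lemma 1 in a small cylinder with $b_\pm=b_0\pm\eta$. For small $t$ this gives
$$\xi((b_0+2\eta)t)-h_\eta\le\underline u(x_0,t)\le\overline u(x_0,t)\le\xi((b_0-2\eta)t)+h_\eta$$
with a constant $h_\eta$. The function $\xi$ is regularly varying at $0$ with index $-1/(\rho-1)$. Divide by $\xi(b_0t)$, let $t\to0$, and then let $\eta\to0$. ∎

## 4. Two separation lemmas

For linear diffusion, comparable upper and lower bounds are a known route to uniqueness [5, 6, 9]. For $p\ne2$ there are two obstacles. First, the strong comparison principle is not available. We replace it by Lemma 3, a local energy argument of the kind used for dead cores. Second, a multiple of a solution need not be a supersolution. We compensate by rescaling time, an idea of Bénilan and Crandall [2].

**Lemma 3.** For each $L\ge1$ there is $\delta>0$ with the following property. Let $w_1,w_2$ be continuous in $Q_1$, with $\nabla w_i\in L^p$ and $|w_i|+|\mathcal Pw_i|\le L$. Suppose that
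$$\mathcal Pw_1-\mathcal Pw_2\le-1/L\quad\text{a.e. on }\{w_1-w_2>-1/L\}.$$
If $w_1-w_2\le\delta$ in $Q_1$, then $(w_1-w_2)(0,0)<-\delta$.

*Proof.* Let $\delta<1/(3L)$ and suppose the conclusion fails. Then $z=(w_1-w_2+2\delta)_+$ satisfies $z\le3\delta$ and $z(0,0)\ge\delta$. By (P3), $z\ge\delta/2$ on $Q_r$ with $r=c\delta^{1/\alpha}$. Therefore
$$\iint_{Q_{1/4}}z\ge c\,\delta^{1+(N+1)/\alpha}.\tag{8}$$

Let $\mathbf A=|\nabla w_1|^{p-2}\nabla w_1-|\nabla w_2|^{p-2}\nabla w_2$, $\sigma=\min\{p,2\}$ and $\sigma'=\sigma/(\sigma-1)\ge2$. In $Q_{1/2}$,
$$|\mathbf A|^{\sigma'}\le C_1\,\mathbf A\cdot\nabla(w_1-w_2).$$
For $p\le2$ this is the usual monotonicity inequality for the inverse map $X\mapsto|X|^{p'-2}X$. For $p>2$ it follows from the gradient bound in (P3) and the inequality
$$|\mathbf A|^2\le C(|\nabla w_1|+|\nabla w_2|)^{p-2}\,\mathbf A\cdot\nabla(w_1-w_2).$$

Let $1/4\le r<R\le1/2$. Take a standard cutoff $0\le\zeta\le1$, equal to $1$ on $Q_r$ and vanishing near the parabolic boundary of $Q_R$. Testing with $z\zeta^2$ gives
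$$\iint\zeta^2\mathbf A\cdot\nabla z+\frac1L\iint z\zeta^2\le\iint z^2\zeta|\zeta_t|+2\iint z\zeta|\nabla\zeta||\mathbf A|.$$
On $\{z>0\}$, Young's inequality gives
$$2z\zeta|\nabla\zeta||\mathbf A|\le C_1^{-1}\zeta^{\sigma'}|\mathbf A|^{\sigma'}+Cz^\sigma|\nabla\zeta|^\sigma\le\zeta^2\mathbf A\cdot\nabla z+Cz^\sigma|\nabla\zeta|^\sigma.$$
Since $z\le3\delta\le1$, we obtain
$$\iint_{Q_r}z\le\frac{C\delta^{\sigma-1}}{(R-r)^2}\iint_{Q_R}z.$$
Iterating over $j$ equal steps from $1/4$ to $1/2$ gives $\iint_{Q_{1/4}}z\le C_j\delta^{1+j(\sigma-1)}$. Fix $j$ with $j(\sigma-1)>(N+1)/\alpha$. For small $\delta$ this contradicts (8). ∎

Fix $T'<T$. For $P=(x,t)\in\Omega\times(0,T']$ define
$$\vartheta(P)=\frac{H(P)}{m(d(x))f(H(P))},\qquad r(P)^p=H(P)^{p-2}\vartheta(P),$$
$$Q_\varepsilon(P)=B(x,\varepsilon r(P))\times(t-\varepsilon^p\vartheta(P),t].$$
By (4), $\vartheta(P)\le Ct$ and $r(P)\le Cd(x)$. So for small $\varepsilon$, independent of $P$, the quantities $d$, $t$, $H$ and $\vartheta$ are comparable on $Q_\varepsilon(P)$ to their values at $P$.

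For a function $w$ on $Q_\varepsilon(P)$, define $\tilde w$ on $Q_1$ by
$$\tilde w(y,s)=\frac{w(x+\varepsilon r(P)y,\ t+\varepsilon^p\vartheta(P)s)}{H(P)}.\qquad\text{Then}\quad\mathcal P\tilde w=\frac{\varepsilon^p\,\mathcal Pw}{m(d(x))f(H(P))}.\tag{9}$$
If $u$ is a large solution, Theorem 1 gives $\tilde u\asymp1$ and $-\mathcal P\tilde u\asymp\varepsilon^p$, uniformly in $P$. Applying (P3) at the later of two times $s,t\le T'$, we get
$$\Big|\frac{u(x,s)}{u(x,t)}-1\Big|\le C\Big(\frac{|s-t|}{\vartheta(x,t)}\Big)^\alpha\quad\text{if }|s-t|\le c\,\vartheta(x,t).\tag{10}$$

**Lemma 4.** Let $u,v$ be large solutions and let $\Gamma>1$. Let $P_n=(x_n,t_n)$ and $s_n$ satisfy
$$s_n,t_n\le T',\qquad s_n\asymp t_n,\qquad H(P_n)\to\infty,\qquad u(P_n)/v(x_n,s_n)\to\Gamma.$$
Put $\sigma_n(t)=s_n+\Gamma^{p-2}(t-t_n)$. Then, for small $\varepsilon>0$, the following cannot both hold:
$$\limsup_n\sup_{Q_\varepsilon(P_n)}\frac{u(x,t)}{v(x,\sigma_n(t))}\le\Gamma,\qquad\limsup_n\sup_{Q_\varepsilon(P_n)}\frac{b(x,\sigma_n(t))}{b(x,t)}<\Gamma^{\rho-p+1}.\tag{11}$$

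*Proof.* Take $\varepsilon$ so small that $s_n/2\le\sigma_n\le s_n$ on $Q_\varepsilon(P_n)$, and assume (11). The function $v_n(x,t)=\Gamma v(x,\sigma_n(t))$ is comparable to $H(P_n)$ there, and
$$\mathcal Pv_n=-\Gamma^{p-1}b(x,\sigma_n(t))f(v_n/\Gamma).$$
Choose $\Lambda>0$ and $\theta\in(0,1)$ such that $\Lambda\Gamma^{p-1}<(\theta\Gamma)^\rho$ and $b(x,\sigma_n(t))\le\Lambda b(x,t)$ for large $n$. On $\{u>\theta v_n\}$, for large $n$,
$$\mathcal Pu-\mathcal Pv_n\le-b\Big[f(u)-\Lambda\Gamma^{p-1}f\Big(\frac u{\theta\Gamma}\Big)\Big]\le-c\,bf(u).$$
The last step uses regular variation and $\inf_{Q_\varepsilon(P_n)}u\to\infty$.

After the rescaling (9), $\tilde v_n\ge c$. So $\{\tilde u-\tilde v_n>-1/L\}\subset\{\tilde u>\theta\tilde v_n\}$ for large $L$, and Lemma 3 applies to $\tilde u,\tilde v_n$ with $L$ independent of $n$. But $\limsup_n\sup_{Q_1}(\tilde u-\tilde v_n)\le0$ and $(\tilde u-\tilde v_n)(0,0)\to0$. This contradicts Lemma 3. ∎

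## 5. Proof of Theorem 2

Let $u=\overline u$ and $v=\underline u$. Let $a$ be the supremum of those $t\in[0,T)$ for which $u=v$ in $\Omega\times(0,t]$, and suppose $a<T$. Take $\ell$ as in (U2), with $T'=a+\ell<T$, and put $J=(a,a+\ell]$. By (U2),
$$\frac{b(x,s)}{b(x,t)}\le\Big(\frac{s-a}{t-a}\Big)^{\kappa/(p-2)}\quad\text{if }s,t\in J\text{ and }(p-2)(s-t)>0.\tag{12}$$

For $M\ge1$ put
$$\theta_M(t)=a+M^{p-2}(t-a),\qquad v_M(x,t)=Mv(x,\theta_M(t)).$$
The ratio $\theta_M(t)/t$ lies between $1$ and $M^{p-2}$. By Theorem 1 and (6), there is $M_0>1$ such that $u\le\frac12v_{M_0}$ whenever $t,\theta_{M_0}(t)\in J$.

Let $I=(a,\,a+\ell/\max\{1,M_0^{p-2}\}]$. Then $\theta_M(I)\subset J$ for $1\le M\le M_0$. By (12), or trivially if $p=2$,
$$b(x,\theta_M(t))\le M^\kappa b(x,t)\quad\text{in }\Omega\times I.\tag{13}$$

Call $P_n=(x_n,t_n)\in\Omega\times I$ a *boundary sequence* if $H(P_n)\to\infty$. Call it *late* if $(t_n-a)/\vartheta(P_n)\to\infty$, and *early* if this ratio is bounded. Define
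$$G(M)=\sup\Big\{\limsup_n\frac{u(P_n)}{v_M(P_n)}:(P_n)\text{ a boundary sequence}\Big\}.$$
This is finite by Theorem 1 and (5). By a diagonal argument it is attained as a limit. Also $G(M_0)\le1/2$.

**Step 1.** *Let $p\ne2$, let $M_n\to M$ in $(1,M_0]$, and let $(P_n)$ be late. Then $\limsup_n u(P_n)/v_{M_n}(P_n)<1$.*

Let $\mathcal C$ be the class of sequences $(P_n,s_n)$ with $(P_n)$ late, $s_n\in J$ and $(s_n-a)/(t_n-a)\to M^{p-2}$. It contains the given sequence, with $s_n=\theta_{M_n}(t_n)$. Let
$$\Gamma=\sup_{\mathcal C}\ \limsup_n\frac{u(P_n)}{v(x_n,s_n)}.$$
As before, $\Gamma$ is finite and is attained as a limit along some member of $\mathcal C$, which we now denote by $(P_n,s_n)$. It suffices to show $\Gamma<M$.

Suppose $\Gamma\ge M$, and define $\sigma_n$ as in Lemma 4. Take arbitrary points $P_n'=(x_n',t_n')\in Q_\varepsilon(P_n)$. Both $t_n-t_n'$ and $s_n-\sigma_n(t_n')$ are nonnegative and $O(\vartheta(P_n))=o(t_n-a)$. So $(P_n',\sigma_n(t_n'))$ belongs to $\mathcal C$, after dropping finitely many terms.

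By the definition of $\Gamma$, the first inequality in (11) holds. Since $M>1$, every member of $\mathcal C$ eventually satisfies the sign condition in (12). So the second upper limit in (11) is at most $M^\kappa<\Gamma^{\rho-p+1}$. This contradicts Lemma 4.

**Step 2.** *$G(M)\ne1$ for every $M\in(1,M_0]$.*

Suppose $G(M)=1$, attained along $(P_n)$. We claim that $\liminf_n(t_n-a)/\vartheta(P_n)>0$. If $a=0$, this holds because $\vartheta\le Ct$. If $a>0$ and the ratio tends to $0$ along a subsequence, then (10) and $u(\cdot,a)=v(\cdot,a)$ give $u(P_n)/v_M(P_n)\to1/M$ along it. This is impossible.

Hence, for small $\varepsilon$, $Q_\varepsilon(P_n)\subset\Omega\times I$ for all large $n$. Take $\Gamma=M$ and $s_n=\theta_M(t_n)$ in Lemma 4, so that $\sigma_n=\theta_M$. Then (11) follows from $G(M)=1$ and (13), a contradiction.

**Step 3.** *$G<1$ on $(1,M_0]$.*

If $p=2$, then $G(M)$ is a constant divided by $M$. The claim follows from continuity, Step 2 and $G(M_0)<1$.

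Let $p\ne2$ and $\mathcal M=\{M\in(1,M_0]:G(M)>1\}$. For an early sequence, (10) gives
$$\sup_n\Big|\frac{v_{M'}(P_n)}{v_M(P_n)}-1\Big|\to0\quad\text{as }M'\to M.\tag{14}$$
If $M\in\mathcal M$, a sequence attaining $G(M)$ has no late subsequence, by Step 1. So it is early, and (14) shows that $\mathcal M$ is open in $(1,M_0]$.

Now let $M_n\in\mathcal M$ converge to $M\in(1,M_0]$. Choose $P_n$ with $H(P_n)\ge n$ and $u(P_n)\ge v_{M_n}(P_n)$. This sequence is again early by Step 1, so (14) gives $G(M)\ge1$. By Step 2, $M\in\mathcal M$.

Thus $\mathcal M$ is open and closed in $(1,M_0]$, and it omits $M_0$. So it is empty, and Step 2 gives the claim.

**Step 4: conclusion.** Let (U1) hold for $s\ge s_0$, so that $M^{p-1+\kappa}f(s)\le f(Ms)$ for $s\ge s_0$. By (13),
$$\mathcal Pv_M\ge-M^{p-1+\kappa}\,b\,f(v_M/M).$$
Where $v_M/M<s_0$, the distance $d(x)$ is bounded below, so $b\le C$, independently of $M$. Put
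$$e_M=C\max_{0\le s\le s_0}|M^{p-1+\kappa}f(s)-f(Ms)|.$$
Then $w=v_M+e_M(t-a)$ satisfies $\mathcal Pw\ge-bf(w)$ in $\Omega\times I$, and $e_M\to0$ as $M\to1$.

By Step 3, $u<w$ wherever $H$ is large enough. If $a>0$, also $u\le w$ at $t=a$. By (P1), $u\le w$ in $\Omega\times I$. Letting $M\downarrow1$ gives $u=v$ in $\Omega\times I$, which contradicts the definition of $a$. ∎

## 6. Proof of Theorem 3

We first build a coefficient, periodic in $x_1$, on a time interval $[0,S]$. Over this interval, a solution starting above a constant $A$ ends above $\lambda A$, while a supersolution goes from a constant $\delta<A$ to $\lambda\delta$. We then stack rescaled copies that accumulate at $t=0$.

**Step 1: a moving, spreading subsolution.** Let $W(y)=e^{-N|y|^{p'}}-e^{-N}$. It is positive exactly for $|y|<1$, and
$$\Delta_pW=N(Np')^{p-1}\big(p|y|^{p'}-1\big)e^{-N(p-1)|y|^{p'}}.$$
Choose $\nu>0$ so small that $\Delta_pW+\nu(y+2e_1)\cdot\nabla W>0$ on $|y|=1$. Then choose $k>0$ so large that
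$$\mathcal L(y):=\Delta_pW+\nu(y+2e_1)\cdot\nabla W+\nu kW>0\quad\text{for }|y|\le1.$$

Let $R'=\nu R^{1-p-k(p-2)}$ with $R(0)=0.01$, and let $S<\infty$ be the time at which $R(S)=\sqrt N$. Define
$$w(x,t)=R(t)^{-k}W(y),\qquad y=x/R(t)-2e_1.$$
Then $\mathcal Pw=-R^{-p-k(p-1)}\mathcal L(y)$. By compactness there is $\mu>0$ such that
$$\mathcal Pw\le-\mu w^\rho\quad\text{on }\{w>0\},\ 0\le t\le S.\tag{15}$$
On $\{w>0\}$ we have $R(t)<x_1<3R(t)$ and $|x|<3\sqrt N$. With $A=100^k$ and some $\lambda\in(0,1)$,
$$w(\cdot,0)\le A,\qquad w(x,S)\ge\lambda A\quad\text{for }|x-2\sqrt Ne_1|\le\sqrt N/2.\tag{16}$$

**Step 2: a small periodic supersolution.** In $(\mathbb R/\mathbb Z)\times[0,S]$ consider the compact set
$$\mathcal K=\{(x_1,t):x_1\in[R(t),3R(t)]\bmod1\}\cup\{t=0\}\cup\{t=S\}.$$
We construct a positive periodic $C^1$ function $V(x_1,t)$, with $\Delta_pV$ continuous, $V(\cdot,0)=1$ and $V(\cdot,S)=\lambda$. For all small $\delta>0$ it will satisfy
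$$\delta^{-1}\mathcal P(\delta V)=V_t-\delta^{p-2}\Delta_pV>0\quad\text{on }\mathcal K.\tag{17}$$
This is the only place where $p\ne2$ is used.

Let $I_1=\{t:0.01<R(t)<0.02\}$ and $I_2=\{t:0.1<R(t)<0.2\}$. On $\mathcal K$ we have $x_1\in[0.01,0.06]$ for $t\in I_1$, and $x_1\in[0.1,0.6]$ for $t\in I_2$. Take smooth nondecreasing functions $g_i(t)$ going from $0$ to $1$, with $g_i'$ compactly supported in $I_i$. Put $L=S-\log\lambda$.

*Case $p>2$.* Take a smooth periodic $\chi(x_1)$ equal to $0$ on $[0.01,0.06]$ and to $1$ on $[0.1,0.6]$. Set
$$V=\exp\big(t-L[\chi g_1+(1-\chi)g_2]\big).$$
On $\mathcal K$ we have $V_t=V>0$. Since $\Delta_pV$ is bounded and $\delta^{p-2}\to0$, (17) follows.

*Case $p<2$.* Take a periodic $\varphi(x_1)\ge0$ with $|\varphi'|^{p-2}\varphi'=-\sin2\pi x_1$. Set
$$V=\exp(t-Lg_1)+g_1'\varphi.$$
Then $-\Delta_pV=2\pi(g_1')^{p-1}\cos2\pi x_1\ge0$ on $\mathcal K$. Where $g_1'=0$ we also have $g_1''=0$, so $V_t>0$. Hence $g_1'>0$, and so $-\Delta_pV>0$, on the compact set $\mathcal K\cap\{V_t\le0\}$. Since $\delta^{p-2}\to\infty$, (17) follows.

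Fix such a $\delta<A$, and put $\bar w=\delta V$. The compact set $\{\mathcal P\bar w\le0\}$ is disjoint from $\mathcal K$. Adding a large multiple of a cutoff to $\mu$, we get a smooth periodic function $\hat b(x_1,t)$ with
$$\hat b\ge\mu,\qquad\hat b=\mu\ \text{near }\mathcal K,\qquad\mathcal P\bar w+\hat b\,\bar w^\rho\ge0.\tag{18}$$

**Step 3: stacking.** For $j\in\mathbb Z$ let
$$a_j=\lambda^{-j},\qquad l_j=a_j^{-(\rho-p+1)/p},\qquad\tau_j=S\sum_{i>j}a_i^{1-\rho}.$$
On $\tau_j\le t\le\tau_{j-1}$ use the variables $X=x/l_j$ and $s=a_j^{\rho-1}(t-\tau_j)\in[0,S]$. The substitution $u=a_j\hat u(X,s)$ preserves the form of the equation, since $\mathcal Pu=a_j^\rho\,\mathcal P\hat u$. On this time interval define
$$b_*(x,t)=\hat b(X_1,s),\qquad w_*(x,t)=a_j\bar w(X_1,s).$$

Since $\hat b=\mu$ near $s=0$ and $s=S$, the function $b_*$ is smooth for $t>0$. Since $t\asymp a_j^{1-\rho}$ on the $j$-th interval, we have $\mu\le b_*\le C$ and $|\partial_tb_*|\le C/t$.

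Since $\lambda a_j=a_{j-1}$, the function $w_*$ is continuous. By (18) it is a weak supersolution for every coefficient $b\ge b_*$. Moreover
$$w_*(\cdot,\tau_j)=\delta a_j,\qquad w_*\ge c_*t^{-1/(\rho-1)}.$$

Translate so that $\bar B_{4r_0}\subset\Omega$ for some $r_0>0$. Take a smooth $\zeta(x)\in[0,1]$ that vanishes in $B_{r_0}$ and equals $1$ outside $B_{2r_0}$. Define
$$b=b_*+\Lambda\zeta,\qquad\text{with }\Lambda\text{ so large that}\quad\big((\rho-1)\Lambda/2\big)^{-1/(\rho-1)}\le c_*/2.$$
This $b$ has the smoothness and bounds stated in the theorem, and Theorem 1 applies with $m\equiv1$.

**Step 4: the minimal solution is small.** For $|x|=3r_0$, apply Lemma 1 in $B(x,r_0)$ with $b_-=\Lambda$ and $\eta=\Lambda/2$. There are constants $h$ and $t_*>0$ such that every solution satisfies
$$u(x,t)\le\tfrac12c_*t^{-1/(\rho-1)}+h\le w_*(x,t)\quad\text{for }|x|=3r_0,\ 0<t\le t_*.$$
The solutions $u_n$ in (7) are bounded, while $w_*\to\infty$ as $t\to0$. By (P1), $u_n\le w_*$ in $B_{3r_0}\times(0,t_*]$. Hence
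$$\underline u(0,\tau_j)\le\delta a_j\quad\text{for all large }j.\tag{19}$$

**Step 5: the maximal solution is large.** Let $u$ be a solution that is continuous on $\bar B_{r_0}\times[\tau_j,\tau_{j-1}]$, and let $r\le r_0$. We claim that
$$u(\cdot,\tau_j)\ge Aa_j\ \text{ in }B_r\quad\Longrightarrow\quad u(\cdot,\tau_{j-1})\ge Aa_{j-1}\ \text{ in }B_{r-6\sqrt Nl_j}.\tag{20}$$

Let $x$ lie in the smaller ball, and put $X=x/l_j$. Choose $z\in\mathbb Z^N$ with $|X-z-2\sqrt Ne_1|\le\sqrt N/2$. Then $\bar B(z,3\sqrt N)\subset B_{r/l_j}$. In $B(z,3\sqrt N)\times(0,S]$, compare $w(\cdot-z,s)$ with the rescaled solution $\hat u$.

The function $w(\cdot-z,s)$ is at most $A$ at $s=0$, and at most $0$ on the lateral boundary. Where it is positive, the coefficient equals $\mu$, by (18) and periodicity. So (15) and (P1) give $w(\cdot-z,s)\le\hat u$. By (16), $\hat u(X,S)\ge\lambda A$, which proves (20).

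Use the times $\tau_i$, for large $i$, in the construction (7). Fix $j$ so large that $\tau_j<t_*$ and $6\sqrt N\sum_{i>j}l_i<r_0$. The series converges because $\rho>p-1$. For large $i$ and $n\ge Aa_i$, repeated use of (20) gives $u_{n,i}(0,\tau_j)\ge Aa_j$. Passing to the limit and using (19),
$$\overline u(0,\tau_j)\ge Aa_j>\delta a_j\ge\underline u(0,\tau_j).$$
Thus $\underline u\ne\overline u$. ∎
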